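\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}

\title[Least genus of a maximal curve without automorphisms]
{The least genus of a maximal curve with trivial automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all but finitely many prime powers $q$ we determine the least genus of an
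$\F_{q^2}$-maximal curve with trivial geometric automorphism group. It is $3$
if $q$ is odd and $5$ if $q$ is even. In characteristic two we show that every
supersingular curve of genus four has a nontrivial automorphism, and we give an
explicit family of genus five. In odd characteristic we use pencils of
supersingular abelian threefolds on which Serre's obstruction is nonconstant,
and a gluing construction over the prime field. For every large $q$, a curve of
least genus can be chosen which is not a Galois subcover of any Hermitian curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $\K=\overline{\F}_p$ and $q=p^m$. A smooth, projective,
absolutely irreducible curve of genus $g$ over $\F_{q^2}$ is \emph{maximal} if
it has $q^2+1+2gq$ rational points. Equivalently, Frobenius acts on its Jacobian
as $-q$, so maximal curves are supersingular. All automorphism groups are
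geometric, and automorphisms of a polarized abelian variety are required to
preserve the polarization.

The classical maximal curves, such as the Hermitian curve $\HH_q$, have many
automorphisms. Borges and Reis \cite{BR} found maximal curves with only two, and
Bartoli, Borges, Timpanella and Zini \cite{BBTZ} constructed, in every
characteristic, maximal curves with trivial automorphism group. The curves of
\cite{BBTZ} require $m\ge4$. Their genus is at least $20$ and at least
$(p^3-1)/2$. Further examples follow from a theorem of Ma and Wang
\cite[Theorem~B]{MW}, by which $\HH_q/G$ has trivial automorphism group when $G$
is self-normalizing of order at most $q/3$. These have genus at least $q$. In
characteristic zero, Tafazolian \cite{Taf} found quotients of Fermat curves with
trivial automorphism group; their reductions at primes in suitable congruence
classes are supersingular.

If maximality is not required, curves without automorphisms exist over every
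field from genus $3$ on \cite{Poonen}. We ask how small the genus can be when
the curve is to be maximal over a given field.

\begin{theorem}\label{thm:main}
For all but finitely many prime powers $q$, the least genus of an
$\F_{q^2}$-maximal curve with trivial automorphism group is
\[
 g_p=\begin{cases}3,&p\ne2,\\ 5,&p=2.\end{cases}
\]
A smaller genus does not occur for any $q$.
\end{theorem}

Curves of genus at most $2$ always have nontrivial automorphisms. Hence
Theorem~\ref{thm:main} follows from the next two results.

\begin{theorem}\label{thm:even}
Let $p=2$.
\begin{enumerate}[\upshape(i)]
\item Every supersingular curve of genus $3$ or $4$ has a nontrivial
automorphism.
\item For $c\in\K$, the nonsingular models of the curves
\begin{equation}\label{eq:Xc}
 \X_c:\qquad t^2z^4+z^2+z=t^4+t^3+c
\end{equation}
have genus $5$ and trivial automorphism group, and are pairwise nonisomorphic.
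\item If $m\ge22$, then $\X_c$ is $\F_{q^2}$-maximal for some $c\in\F_{q^2}$.
The curve $\X_1$ is maximal over $\F_{2^{10}}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:odd}
Let $p$ be odd. There is an $\F_{q^2}$-maximal smooth plane quartic with trivial
automorphism group in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $q>18(p-1)$, that is, $m\ge2$ and $q\notin\{9,25,27,49,121,169\}$;
\item $q=p$ is a sufficiently large prime. The quartic can then be defined over
$\F_p$.
\end{enumerate}
\end{theorem}

We do not compute the threshold in (ii), and we do not determine the least genus
for the finitely many remaining values of $q$.

The genus three case of Theorem~\ref{thm:even}(i) is known \cite{NR,KYY}. For
genus four see Remark~\ref{rem:oort}. For odd $p$, Ibukiyama \cite{Ibu93} proved
that there are curves of genus three over $\F_p$ which are maximal over
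$\F_{p^2}$. Karemaker, Yobuko and Yu \cite{KYY} proved that the generic
principally polarized supersingular threefold has automorphism group $\{\pm1\}$.
The latter result does not give maximality over a prescribed field: a threefold
with Frobenius $-q$ may be the quadratic twist of the Jacobian of a
\emph{minimal} quartic. This is Serre's obstruction, and controlling it is the
main step in Theorem~\ref{thm:odd}(i).

It is also proved in \cite{BBTZ} that, for odd $p$ and odd $m\ge5$, one of the
curves constructed there is covered by $\HH_q$ but is not a Galois subcover of
it. We do not know whether our curves are covered by $\HH_q$, but the second
property extends to every large $q$.

\begin{theorem}\label{thm:hermitian}
For all but finitely many $q$ there is an $\F_{q^2}$-maximal curve of genus
$g_p$ with trivial automorphism group which is not isomorphic over $\K$ to
$\HH_Q/G$ for any power $Q$ of $p$ and any $G\le\mathrm{PGU}(3,Q)$.
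\end{theorem}

Sections~\ref{sec:small} and~\ref{sec:five} treat characteristic two. The two
parts of Theorem~\ref{thm:odd} are proved in Sections~\ref{sec:pencils}
and~\ref{sec:prime}, and Theorem~\ref{thm:hermitian} in
Section~\ref{sec:hermitian}.

\section{Small genus in characteristic two}\label{sec:small}

We use covariant Dieudonn\'e modules over the ring $W$ of Witt vectors of $\K$,
so that $\Lie A=M/VM$. Put $\tau=V^{-1}F=F^2/p$. A module $M$ is superspecial if
$\tau M=M$, and then $FM=VM$. A principal polarization gives a perfect
alternating form on $M$ with $\langle Fx,Fy\rangle=p\langle x,y\rangle^\sigma$.

Let $\mathcal S_g$ be the moduli space of principally polarized supersingular
abelian varieties of dimension $g$. We recall two facts.

First, $\mathcal S_g$ has dimension $\lfloor g^2/4\rfloor$, and the points of
$a$-number one are dense in it \cite{LO}. At such a point, $M$ is generated as a
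Dieudonn\'e module by one element $x$. If $\widetilde M$ is the smallest
superspecial lattice containing $M$, then $x,\tau x,\dots,\tau^{g-1}x$ give a
basis of $\widetilde M/V\widetilde M$, and the dual lattice is
\begin{equation}\label{eq:dual}
 \widetilde M^\vee=V^{g-1}\widetilde M\subseteq M .
\end{equation}

Second, put $\nu_g=\prod_{i=1}^g|\zeta(1-2i)|/2$. The sum of
$1/|\Aut(Y,\eta)|$ over the polarized superspecial varieties of dimension $g$
is
\[
 \nu_g\prod_{i=1}^g\bigl(p^i+(-1)^i\bigr)
 \qquad\text{or}\qquad
 \nu_g\prod_{i=1}^{g/2}\bigl(p^{4i-2}-1\bigr),
\]
according as $\eta$ is principal, or $g$ is even and $\ker\eta=Y[F]$
\cite{HI,LO}.

Let $p=2$. For $g=3$ the first sum is $1/82944=1/(6\cdot24^3)$. So the only
principally polarized superspecial threefold is the cube of the supersingular
elliptic curve. For $g=2$ there is one pair $(Y_2,\eta_2)$ of the second kind,
and it has $1920$ automorphisms \cite{Ibu20}. For $g=4$ the second sum is
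\[
 \frac{3\cdot63}{24\cdot240\cdot504\cdot480}=\frac1{2\cdot1920^2},
\]
so $(Y_2,\eta_2)^2$ is the only pair of the second kind.

\begin{proposition}\label{prop:involution}
Let $p=2$ and $g\in\{3,4\}$. Every point of $\mathcal S_g$ has an automorphism
different from $\pm1$.
\end{proposition}

\begin{proof}
The automorphism scheme of a polarized abelian scheme is finite and unramified,
so the condition is closed. We may therefore consider a point $A$ of $a$-number
one. Let $Y$ be the superspecial variety corresponding to $\widetilde M$. By
\eqref{eq:dual}, a multiple of the polarization of $A$ induces a polarization of
$Y$ which is principal if $g=3$ and has kernel $Y[F]$ if $g=4$. In both cases
$Y$ is a product of polarized varieties. Let $e\ne0,1$ be the projection onto a
factor. The involution $1-2e$ preserves the polarization and the $\ell$-adic
Tate modules of $A$ for $\ell\ne2$. It is an automorphism of $A$ as soon as
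$2ex\in M$.

For $g=3$ this holds because $2\widetilde M=V^2\widetilde M\subseteq M$.

Let $g=4$. By \eqref{eq:dual}, the form $4\langle\ ,\ \rangle$ induces a perfect
alternating form on $\widetilde M/V\widetilde M$. The elements $2\tau x=F^2x$
and $2\tau^{-1}x=V^2x$ lie in $M$, so $\tau x$ and $\tau^{-1}x$ are orthogonal
to $x$ for this form. Hence $\tau^{-1}x,x,\tau x$ span the hyperplane $x^\perp$.
Since $e$ is a self-adjoint idempotent,
$\langle ex,x\rangle=\langle ex,ex\rangle=0$. Thus $ex$ lies in this hyperplane,
and
\[
 2ex\in WV^2x+2Wx+WF^2x+V^3\widetilde M\subseteq M.\qedhere
\]
\end{proof}

By Torelli's theorem, every automorphism of a polarized Jacobian is induced, up
to sign, by an automorphism of the curve. This proves
Theorem~\ref{thm:even}(i).

\begin{remark}\label{rem:oort}
Oort's conjecture that generic points of $\mathcal S_g$ have automorphism group
$\{\pm1\}$ therefore fails for $(g,p)=(4,2)$. The conjecture was announced for
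$g=4$ and all $p$ in \cite{KY}, so we add an independent check. Let $B_1,B_2$ be
principally polarized supersingular surfaces of $a$-number one in characteristic
two. Each depends on one parameter. The polarized group schemes $B_i[2]$ are
isomorphic, and the isomorphisms depend on two parameters: on the Dieudonn\'e
module, $x\mapsto x+aFx+bVx+cF^2x$ is symplectic under a single condition on
$(a,b)$. The quotient of $B_1\times B_2$ by the graph of such an isomorphism is
principally polarized and inherits the involution $(-1,1)$. The construction is
finite-to-one, so it gives a family of dimension $4=\dim\mathcal S_4$.
\end{remark}

\section{A family of genus five}\label{sec:five}

In this section $p=2$. The curves $\X_c$ arise from Recillas' trigonal
construction \cite{Rec}, applied to the curves $y^2+y=u^{11}+bu$, which are
supersingular by \cite{SZ}. The proofs below are direct.

\subsection{Genus and automorphisms}

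\begin{proof}[Proof of Theorem~\ref{thm:even}(ii)]
The affine curve \eqref{eq:Xc} is \'etale over the $t$-line, and $dz=t^2dt$. Put
$w=t+z^2$ and $h=(z^2+z+c)/t^2$. The equation gives
\[
 w^2=t+h,\qquad (w+z)^2=w+h .
\]
At a pole of $t$ we find successively $v(z)=v(t)/2$, $v(w)=v(t)/2$ and
$v(w+z)=v(t)/4$. Hence the curve is irreducible, and $t$ has a single pole
$P_\infty$, of order $4$. As $d(w+z)=(1+t^2)dt$ has order $-2$ there, $dt$ has
order $6$.

Any other pole of $z$ is a zero of $t$ with $v(z)=-v(t)$. From
$z^2(tz+1)^2=z+t^4+t^3+c$ we get $v(tz+1)=v(t)/2$. Since $t$ has two zeros on
the affine curve, there is exactly one such place $P_0$, and $v(t)=2$. As
$d(tz+1)=(z+t^3)dt$ has order $0$ at $P_0$, we obtain
\[
 \operatorname{div}(dt)=6P_\infty+2P_0 .
\]
Thus the genus is $5$, and $tz\,dt$ is regular.

The Cartier operator is $\mathcal C(f\,dt)=(df/dt)^{1/2}dt$. On the coefficients
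$f$ it acts by
\[
 tz\longmapsto tz^2+t^2+z+\sqrt c\longmapsto z+t\longmapsto t+1
 \longmapsto1\longmapsto0 .
\]
These five differentials form a basis of the regular ones. So the kernels of
$\mathcal C$, $\mathcal C^2$, $\mathcal C^3$ on regular differentials are
$\langle1\rangle dt$, $\langle1,t\rangle dt$, $\langle1,t,z\rangle dt$. An
isomorphism $\X_c\to\X_{c'}$ respects these kernels, and hence has the form
\[
 (t,z)\longmapsto(\alpha t+\beta,\ \gamma z+\delta t+\varepsilon),
 \qquad\alpha\gamma\ne0 .
\]
The only finite branch point of $t$ is $0$, so $\beta=0$. The pole orders at
$P_\infty$ give $\delta=0$. Now substitute in \eqref{eq:Xc}. The coefficient of
$t^2$ gives $\varepsilon=0$, and those of $z$, $z^2$ and $t^2z^4$ give
$\gamma=\alpha=1$. Hence $c=c'$ and the map is the identity.
\end{proof}

\subsection{Maximality}

Let $k=\F_{q^2}=\F_{4^m}$ and $\psi(x)=(-1)^{\Tr_{k/\F_2}(x)}$. For $b\in k$ put
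\[
 S(b)=\sum_{u\in k}\psi(u^{11}+bu),\qquad
 \Phi_b(u)=u^{341}+b^{32}u^{21}+b^{16}u^5+1 .
\]

\begin{lemma}\label{lem:count}
If $c=b^2+1$, then $\#\X_c(k)=q^2+1+\psi(b)S(b)$.
\end{lemma}

\begin{proof}
The character $z\mapsto\psi\bigl(s^2(t^2z^4+z^2+z)\bigr)$ is trivial exactly
when $s=0$ or $t=s^3+s$. Counting also $P_0$ and $P_\infty$, we get
\[
 \#\X_c(k)=q^2+1+\sum_{s\in k}\psi\bigl(s^2(t^4+t^3+c)\bigr),
 \qquad t=s^3+s .
\]
Modulo expressions $f^2+f$, the argument of $\psi$ equals
$s^{11}+s^9+s^5+s^3+(b+1)s$. For $s=u+1$ this is equivalent to $u^{11}+bu+b+1$.
Finally $\psi(1)=1$.
\end{proof}

The roots of $\xi\,\Phi_b(\xi^3)$ form a five-dimensional vector space over
$\F_4$, and the roots of $\Phi_b$ correspond to its lines. Let $d_1,d_2,d_3$ be
the dimensions of the eigenspaces of the Frobenius of $k$ on this space, for the
three eigenvalues in $\F_4^*$.

\begin{lemma}\label{lem:sum}
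One has $S(b)=\frac13(-2)^m\sum_{i=1}^3(-2)^{d_i}$. In particular, if $\Phi_b$
splits over $k$, then $S(b)=(-1)^{m+1}10q$.
\end{lemma}

\begin{proof}
Let $\gamma$ run over representatives of $k^*/k^{*3}$. Then
\[
 3S(b)=\sum_\gamma\sum_{x\in k}\psi(\gamma^{11}x^{33}+b\gamma x^3).
\]
The quadratic form $\Tr(\gamma^{11}x^{33}+b\gamma x^3)$ is invariant under
$\F_4^*$, so it is a Hermitian form over $\F_4$. If its radical has dimension
$d$, the inner sum is $4^d(-2)^{m-d}=(-2)^{m+d}$. Its polar form is
$\Tr\bigl(y^{32}\gamma^{11}x\,\Phi_b(\gamma x^3)\bigr)$. Thus
$x\mapsto\gamma^{1/3}x$ identifies the three radicals with the three
eigenspaces. If $\Phi_b$ splits, Frobenius is a scalar and the $d_i$ are
$5,0,0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}(iii)]
By the two lemmas, $\X_{b^2+1}$ is maximal whenever
\begin{equation}\label{eq:condition}
 \Phi_b\text{ splits over }k\qquad\text{and}\qquad\psi(b)=(-1)^{m+1}.
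\end{equation}
This holds for $b=0$ and $m=5$, because $341\mid 2^{10}-1$.

Now regard $b$ as a variable, and let $\Omega$ be the splitting field of
$\Phi_b$ over $\F_4(b)$. It is unramified outside $\infty$, and its Galois group
$G$ lies in $\mathrm{PGL}(5,4)$. Abhyankar \cite{Abh} proved that
$u^{341}+B^2u^{21}+Bu^5+1$ has Galois group $\mathrm{PSU}(5,2)$ over $\K(B)$.
The purely inseparable substitution $B=b^{16}$ does not change this group. It is
simple of order $13685760$ and is its own normalizer in $\mathrm{PGL}(5,4)$.
Hence $G=\mathrm{PSU}(5,2)$, and $\Omega$ has constant field $\F_4$.

The function $-S$ is the trace function of the Fourier transform of the
Artin--Schreier sheaf of $u^{11}$. This transform is lisse on the affine line
and geometrically irreducible of rank $10$, and its breaks at $\infty$ equal
$11/10$ \cite[Chapter~7]{Katz}. By Lemma~\ref{lem:sum} and Chebotarev's theorem,
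a constant twist of it is a representation of $G$, which is faithful because $G$
is simple. So the largest upper ramification break of $\Omega$ at $\infty$ is
$11/10$.

Choose $\kappa\in k$ with $\psi(\kappa)=(-1)^{m+1}$, and let
$\Omega'=k\Omega(\theta)$, where $\theta^2+\theta=b+\kappa$. As $G$ has no
quotient of order two, $\Omega'$ has constant field $k$ and degree $2|G|$ over
$k(b)$. Its largest break is still $11/10$. Hence its different has degree at
most $\frac{21}{10}\cdot2|G|$, and
\[
 2g(\Omega')\le2+|G|/5=2737154<2^{22}.
\]
Every $b\in k$ below a rational place of $\Omega'$ satisfies
\eqref{eq:condition}. By the Hasse--Weil bound, the number of such $b$ is at
least
\begin{equation}\label{eq:number-even}
 \frac{q(q-2737154)}{27371520}-1,
\end{equation}
which is positive for $m\ge22$.
\end{proof}

\section{Pencils of supersingular threefolds}\label{sec:pencils}

Let $\chi$ be Igusa's Siegel modular form of degree $3$ and weight $18$. Over
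$\mathbb C$ it is a multiple of the product of the $36$ even theta constants. We
normalize it over $\Z$ so that, by Klein's formula, its value at a plane quartic
is the square of the discriminant. The following statement collects results of
\cite{OU,OS,Serre,LRZ,Rit}.

\begin{proposition}\label{prop:serre}
Let $A$ be a principally polarized abelian threefold over a field $k$ of
characteristic different from two.
\begin{enumerate}[\upshape(i)]
\item If $\chi(A)\ne0$, there is a smooth plane quartic $C$ over $k$ whose
Jacobian is $A$ if $\chi(A)$ is a square in $k$, and is the quadratic twist of
$A$ by $k(\sqrt{\chi(A)})$ otherwise. Moreover $\Aut A=\Aut C\times\{\pm1\}$.
\item If $\chi(A)=0$, then $A$ is geometrically decomposable or is the Jacobian
of a hyperelliptic curve over $k$.
\end{enumerate}
\end{proposition}

For the rest of this section $p$ is odd, $q>18(p-1)$ and $k=\F_{q^2}$. Let $E$
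be an elliptic curve over $\F_{p^2}$ with Frobenius $-p$, and let $A_0=E^3$ with
the product polarization. A generator of $\Lie E$ over $\F_{p^2}$ gives
coordinates on $\Lie A_0$. Choose a $k$-rational point $v$ of the curve
\[
 v_1^{p+1}+v_2^{p+1}+v_3^{p+1}=0
\]
in $\PP(\Lie A_0)$ such that:
\begin{enumerate}[(a)]
\item $v$ is $\F_{p^2}$-rational if and only if $m=2$;
\item $v_1v_2v_3\ne0$, and every automorphism of $A_0$ fixing the point $v$ acts
on $\Lie A_0$ as a scalar;
\item if $p=3$, then $v_1^2,v_2^2,v_3^2$ are linearly independent over $\F_3$.
\end{enumerate}
Such a point exists. Indeed, $\Aut A_0=\Aut(E)\wr S_3$ induces at most $216$
projectivities, so (b) and (c) exclude at most $3(p+1)+215(p+2)+104$ points. If
$m=2$, then $p\ge17$ and $p^3+1$ points satisfy (a). If $m\ge3$, then $q\ge81$
and at least $q^2-p(p-1)q-p^3$ points do.

The next construction is that of Moret-Bailly \cite{MB} for surfaces; for
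threefolds compare \cite{LO,KYY}.

\begin{lemma}\label{lem:pencil}
There is a principally polarized abelian scheme $\A\to\PP^1_k$ with fibre $A_0$
at $0$ and with the following properties. Its fibres $A_t$ are isogenous to
$E^3$ over $k(t)$, its Hodge bundle has degree $p-1$, and its Kodaira--Spencer
class at $0$ is a nonzero multiple of $v\otimes v$.
\end{lemma}

\begin{proof}
Let $M_0$ be the Dieudonn\'e module of $A_0$, and lift $v$ to $\tilde v\in M_0$.
Let $B^+$ be the quotient of $A_0$ by the subgroup $\alpha_p$ tangent to $v$,
and let $B^-$ be its dual. Their modules are
\[
 M^+=M_0+WV^{-1}\tilde v,\qquad
 M^-=\{x\in M_0:\langle x,F\tilde v\rangle\in pW\}\supseteq VM_0 .
\]
The equation satisfied by $v$ says that $\langle\tilde v,F\tilde v\rangle\in pW$.
Since $\langle\tau\tilde v,F\tilde v\rangle=\langle F\tilde v,\tilde v\rangle^\sigma$,
both $\tilde v$ and $\tau\tilde v$ lie in $M^-$. Hence $F$ and $V$ kill
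$M^+/M^-$, and the polarization $\eta:B^-\to A_0\to B^+$ has kernel
$\alpha_p^2$.

The subgroups $\alpha_p$ of $\ker\eta$ form a family $N$ over $\PP^1_k$ with
$\Lie N=\mathcal O(-1)$. They are isotropic, so $\eta$ descends to a principal
polarization of $\A=(B^-\times\PP^1)/N$. The modules $M_t$ of the geometric
fibres are the lattices strictly between $M^-$ and $M^+$. The exact sequence
\[
 0\to\mathcal O(-1)\to\Lie B^-\otimes\mathcal O\to\Lie\A
 \to\mathcal O(-p)\to0
\]
gives the degree of the Hodge bundle.

The pull-backs to $\A$ of the invariant forms on $B^+$ are horizontal, and at
$0$ they span the annihilator of $v$. The Kodaira--Spencer class is symmetric
and kills them, so it is a multiple of $v\otimes v$. If it were zero, the
isogeny $B^-\to A_t$ would be constant to first order, by rigidity of
homomorphisms. Its kernel $N$ is not.
\end{proof}

If $m=2$, the family is defined over $\F_{p^2}$. Call $t\in\PP^1(\K)$
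\emph{general} if $t\notin\PP^1(\F_{p^2})$ when $m=2$, and if $t\ne0$ when
$m\ge3$. The finite group $\Gamma=\Aut(B^-,\eta)$ acts on $\PP^1$.

\begin{lemma}\label{lem:aut}
For general $t$ and $t'$, every isomorphism $A_t\to A_{t'}$ is induced by an
element of $\Gamma$ sending $t$ to $t'$. The group $\Gamma/\{\pm1\}$ acts
faithfully on $\PP^1$ and has order at most $60$, and at most $62$ points have a
nontrivial stabilizer.
\end{lemma}

\begin{proof}
For the first assertion it suffices to recover $M^-$ from $M_t$. If $m=2$, the
lattices $M^\pm$ are $\tau$-stable and $M_t$ is not, so $M^-=M_t\cap\tau M_t$.
If $m\ge3$, the plane $M^-/VM_0$ is spanned by $v$ and $\tau v$ and is not
$\tau$-stable. Also $M_t$ contains an element of $V^{-1}\tilde v+M_0$. Therefore
\begin{equation}\label{eq:recover}
 FM^-+VM^-=VM_0,\qquad FM_t+VM_t=M^- .
\end{equation}

Suppose that $\gamma\in\Gamma$ acts trivially on $\PP^1$. Then it acts on $\A$,
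so it induces an automorphism of $A_0$ fixing the tensor $v\otimes v$. By (b),
after a change of sign it acts trivially on $\Lie A_0$. If $p\ge5$, this gives
$\gamma=1$. If $p=3$, then
$\gamma=(\rho^{\epsilon_1},\rho^{\epsilon_2},\rho^{\epsilon_3})$, where
$\rho\in\Aut E$ has order three. As $\rho-1$ is an inseparable isogeny of degree
three, the class of $(\gamma-1)V^{-1}\tilde v$ in $M_0/VM_0$ is a nonzero
constant times $(\epsilon_iv_i^3)_i$. The unipotent map $\gamma$ is trivial on
$M^+/M^-$, so this class lies in $M^-/VM_0$. Thus $\sum\epsilon_iv_i^6=0$, and
$\gamma=1$ by (c).

If $m\ge3$, then $\Gamma$ preserves $M_0$ by \eqref{eq:recover}, and it fixes
the point $v$. By (b), $\Gamma/\{\pm1\}$ has order at most $54$. It acts on
$\PP^1\setminus\{0\}$ by affine maps, hence with at most one nonregular orbit.
If $m=2$, then $p\ge17$. An automorphism of a polarized threefold has order at
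most $30$, with prime factors at most $7$. So $\Gamma/\{\pm1\}$ is a tame
subgroup of $\mathrm{PGL}(2,\K)$. It is cyclic, dihedral, $A_4$, $S_4$ or $A_5$,
and the bounds follow.
\end{proof}

\begin{lemma}\label{lem:nonsquare}
The binary form $\chi(\A)$, of degree $18(p-1)$, is neither zero nor a square
over $\K$.
\end{lemma}

\begin{proof}
Assume the contrary. By Lemma~\ref{lem:aut}, almost all fibres have automorphism
group $\{\pm1\}$, so the generic fibre is geometrically indecomposable. By
Proposition~\ref{prop:serre}, it is the Jacobian of a curve over $\K((t))$.
Since this Jacobian has good reduction, the curve has a stable model over
$\K[[t]]$ \cite{DM}. Its special fibre $C_0$ is of compact type and has Jacobian
$E^3$. Thus the components of $C_0$ of positive genus are the three factors
$E_1,E_2,E_3$. The dual graph is a tree, so two of them, say $E_i$ and $E_j$,
are disjoint.

Let $\omega_i,\omega_j$ be invariant forms on these factors, and let
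$\xi\in\operatorname{Ext}^1(\Omega^1_{C_0},\mathcal O_{C_0})$ be the class of
the first-order deformation of $C_0$. By functoriality for the Abel--Jacobi map,
the value of the Kodaira--Spencer class of $\A$ on $(\omega_i,\omega_j)$ is the
pairing of $\xi$ with
$\omega_i\otimes\omega_j\in H^0(\Omega^1_{C_0}\otimes\omega_{C_0})$. This
section is zero, since its factors are supported on $E_i$ and $E_j$. By
Lemma~\ref{lem:pencil} we get $v_iv_j=0$, contrary to (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}(i)]
For $t\in\PP^1(k)$, the Frobenius of $A_t$ is $(-p)^m$. Let $T$ be the set of
$t\in\PP^1(k)$ for which $\chi(A_t)$ is a nonzero square if $m$ is odd, and a
nonsquare if $m$ is even. For $t\in T$, the quartic given by
Proposition~\ref{prop:serre} has Frobenius $-q$ and is therefore maximal. Every
$t\in T$ is general, because $\chi(A_0)=0$ and the elements of $\F_{p^2}$ are
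squares in $\F_{p^4}$.

Put $n=18(p-1)$, and write $\chi(\A)=fh^2$ with $f$ squarefree of degree $n_0$.
By Lemma~\ref{lem:nonsquare}, $n_0\ge2$. The Hasse--Weil bound for $y^2=f$ gives
\[
 |T|\ge\frac{q^2+1-(n_0-2)q-n_0}2-\deg h
 \ge\frac{q^2+1-(n-2)q-n}2\ge q+1>62,
\]
where we used $q\ge n+1$. By Lemma~\ref{lem:aut}, we obtain at least
\begin{equation}\label{eq:number-odd}
 \frac{q^2+1-(n-2)q-n-124}{120}>0
\end{equation}
pairwise nonisomorphic maximal quartics with trivial automorphism group.
\end{proof}

\section{Prime-field quartics}\label{sec:prime}

For $q=p$ the preceding estimate gives nothing. We work instead over $\F_p$,
since a quadratic twist becomes trivial over $\F_{p^2}$; this observation is
also used in \cite{Ibu93}. We glue elliptic curves along torsion subgroups, as
Frey and Kani \cite{FK} do in genus two.

Let $E_1,E_2,E_3$ be elliptic curves over a field in which $30\ne0$. Let
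$\phi:E_1[3]\to E_2[3]$ and $\phi':E_3[5]\to E_2[5]$ be isomorphisms inverting
the Weil pairings. Their graphs generate a maximal isotropic subgroup for the
polarization of $E_1\times E_2\times E_3$ of degrees $(3,15,5)$. We call the
principally polarized quotient a \emph{gluing} of $E_1,E_2,E_3$.

\begin{lemma}\label{lem:gluing}
There is a nonzero polynomial $P\in\Z[J_1,J_2,J_3]$ such that every gluing $A$
with $P(j(E_1),j(E_2),j(E_3))\ne0$ satisfies $\Aut A=\{\pm1\}$ and
$\chi(A)\ne0$.
\end{lemma}

\begin{proof}
Let $Y$ be the modular curve of full level $15$ over $\Z[\zeta_{15},1/30]$,
which has geometrically irreducible fibres. The level structures define a gluing
over $Y^3$, and every gluing over an algebraically closed field is one of its
fibres. The two conditions are open, and the map $Y^3\to\mathbb A^3$ given by
the $j$-invariants is finite. It thus suffices to show that each condition holds
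at some complex point.

Take pairwise nonisogenous $E_i$ without complex multiplication. An automorphism
of $A$ acts on each $E_i$ by a sign. It preserves both graphs, so the signs
agree.

For the second condition consider the period matrices
\[
 \begin{pmatrix}\tau_1&1/3&0\\1/3&\tau_2&1/5\\0&1/5&\tau_3\end{pmatrix}.
\]
The coordinate axes give mutually orthogonal elliptic subgroups of degrees
$3,15,5$, so these threefolds are gluings. Let $\epsilon,\delta\in\{0,1\}^3$
form an even characteristic. The corresponding theta constant is
\[
 \sum_{n\in\Z^3+\epsilon/2}
 \exp\pi i\Bigl(\sum_jn_j^2\tau_j+\tfrac23n_1n_2+\tfrac25n_2n_3
 +n\cdot\delta\Bigr).
\]
Put $\nu=1-\epsilon_2/2$, $\ell_1=3$ and $\ell_3=5$. The terms for $n$ and $-n$
are equal. Hence the terms with
$(|n_1|,|n_2|,|n_3|)=(\epsilon_1/2,\nu,\epsilon_3/2)$ have total coefficient
$2e^{\pi i\nu\delta_2}c_1c_3$, where $c_j=1$ if $\epsilon_j=0$ and
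$c_j=2\cos(\pi\nu/\ell_j+\pi\delta_j/2)$ otherwise. This is nonzero because
$0<\nu/\ell_j<1/2$. So no even theta constant vanishes identically in
$(\tau_1,\tau_2,\tau_3)$, and neither does $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}(ii)]
Let $s_p$ be the number of supersingular $j$-invariants in $\F_p$. By Deuring's
theorem it is at least half the class number of $\mathbb Q(\sqrt{-p})$, so it
tends to infinity. Take $p>5$ so large that $P\not\equiv0\pmod p$ and
$s_p>\deg P$. Then $P$ is nonzero at no fewer than $(s_p-\deg P)^3$ triples of
these invariants. Choose curves $E_1,E_2,E_3$ over $\F_p$ for one such triple.
Their Frobenius endomorphisms satisfy $\pi^2=-p$.

For $\ell=3,5$, each $E_i[\ell]$ is free of rank one over the \'etale algebra
$\F_\ell[\pi]/(\pi^2+p)$. The norm maps the units of this algebra onto
$\F_\ell^*$. We can therefore choose $\phi$ and $\phi'$ to commute with
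Frobenius. The gluing is then defined over $\F_p$. By Lemma~\ref{lem:gluing} and
Proposition~\ref{prop:serre}, it or its quadratic twist is the Jacobian of a
quartic over $\F_p$ with trivial automorphism group. In either case the square
of Frobenius is $-p$, so the quartic is $\F_{p^2}$-maximal.
\end{proof}

\begin{remark}\label{rem:number}
A polarized abelian variety has finitely many elliptic subgroups of a given
degree. So the moduli map of $Y^3$ is quasi-finite, and its fibres have size
bounded independently of $p$. Together with \eqref{eq:number-even} and
\eqref{eq:number-odd}, this shows that the number of $\F_{q^2}$-maximal curves
of genus $g_p$ with trivial automorphism group tends to infinity with $q$.
\end{remark}

\section{Hermitian quotients}\label{sec:hermitian}

We show that few of these curves are Galois subcovers of Hermitian curves. As in
\cite{BBTZ}, the starting point is that $G$ is self-normalizing whenever
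$\HH_Q/G$ has trivial automorphism group.

\begin{proposition}\label{prop:few}
There is an absolute constant $C$ with the following property. In each
characteristic $p$, at most $C$ curves of genus $g_p$ with trivial automorphism
group are of the form $\HH_Q/G$, apart from the curves $wz^3-z=w^3+c$ when
$p=3$.
\end{proposition}

\begin{proof}
Let $\X=\HH_Q/G$ be such a curve, and put $g=g_p$. We use the classification of
Mitchell and Hartley, for which see \cite{MZ}. The group $G$ fixes a point of
$\PP^2(\F_{Q^2})$, or stabilizes a self-polar or Singer triangle, or has order
at most $2520$, or is a subfield group. Being self-normalizing, in the last case
it is $\mathrm{PGL}(2,s)$ preserving a conic, with $Q=s^t$ odd, or
$\mathrm{PGU}(3,s)$, with $Q=s^t$ and $t$ odd.

The group $G$ fixes no rational point off $\HH_Q$. Otherwise it would be
centralized by the homologies with that centre, hence would contain them, and
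$\X$ would be rational.

A homology contributes $Q+1$ to the degree of the different, an elation $Q+2$,
and any other nontrivial element at most $3$ \cite{MZ}. If $G$ contains $h$
homologies and elations, Riemann--Hurwitz gives
\begin{equation}\label{eq:RH}
 h<Q,\qquad (Q+1)(Q-2)\le11|G|+h(Q+2).
\end{equation}

\medskip\noindent\emph{Bounded groups and subfield groups.}
For $\mathrm{PGL}(2,s)$ we have $h=s^2$ and $|G|<s^3$, so $t\ge3$. For
$\mathrm{PGU}(3,s)$ we have $h=s^5+s-1$ and $|G|<s^8$, so $t\ge7$. In these
cases, and when $|G|\le2520$, the second inequality in \eqref{eq:RH} bounds $Q$.

\medskip\noindent\emph{Triangles.}
For a Singer triangle $h=0$. In the self-polar case $G$ is transitive on the
vertices. Let $a$ be the order of its homology group at a vertex, so that
$|G|\ge a^2$. A nondiagonal homology or elation induces a transposition. Two
which induce the same transposition differ by an element of the form
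$\operatorname{diag}(\zeta,\zeta^{-1},1)$, and by symmetry
$\operatorname{diag}(\zeta^3,1,1)\in G$. Hence $h\le12a$. In both cases
\eqref{eq:RH} shows that $G$ has bounded index in the stabilizer of the
triangle. Thus $\X$ is a quotient, by a group of automorphisms, of a tame
abelian cover of $\PP^1$ of bounded degree with three branch points. The number
of such curves is bounded.

\medskip\noindent\emph{Groups fixing a point of $\HH_Q$.}
Use the model $Y^Q+Y=X^{Q+1}$. After conjugation $G=R\rtimes\mu_n$, where $R$ is
a $p$-group and $\lambda\in\mu_n\subseteq\F_{Q^2}^*$ acts by
$(X,Y)\mapsto(\lambda X,\lambda^{Q+1}Y)$. Let $Z$ be the group of the $Q$
translations of $Y$, put $Z_0=R\cap Z$, and let $U\subseteq\F_{Q^2}$ be the
group of translations of $X$ induced by $R$. Then $U\ne0$, since $G$ fixes no
rational point off $\HH_Q$. With $\alpha=Q/|Z_0|$, $\beta=Q/|U|$ and
$d=\gcd(n,Q+1)$, one has \cite[Theorem~4.4]{GSX}
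\[
 2gn=(\alpha-1)(\beta-d+1).
\]
Let $\lambda$ generate $\mu_n$, and put $L=\F_p(\lambda)$ and
$\F_s=\F_p(\lambda^{Q+1})$. Then $U$ is an $L$-space and $Z_0$ is an
$\F_s$-space. As $Z\not\subseteq G$, the group $Z$ does not normalize $G$. So
$\lambda^{Q+1}\ne1$ and $s>2$.

Suppose that $d=1$. Then $n>1$ is odd, $L=\F_s\subseteq\F_Q$, and
$2g=\beta(\alpha-1)/n$ with $\beta$ a power of $s$. If $p=2$, this forces
$4\mid2g=10$. If $p$ is odd, then $s\ge7$, so $\beta=1$ and
$\alpha=6n+1\equiv7\pmod{12}$; in particular $p\ge7$. The element $-1$ preserves
$U$ and $Z_0$ but does not normalize $R$. Thus $R/Z_0$ and its conjugate are
distinct $\mu_n$-stable complements of $Z/Z_0$ in $RZ/Z_0$. They differ by a
nonzero equivariant homomorphism $U\to Z/Z_0$. Hence $\lambda^2=\lambda^{p^i}$
for some $p^i\le s/p$. This gives $n\le\alpha/7$, a contradiction.

So $d>1$. The group $\mu_d$ centralizes $Z$ and fixes no nonzero element of $U$,
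whence $R=[RZ,\mu_d]Z_0$. Every scalar preserving $U$ and $Z_0$ therefore
normalizes $G$, and $\mu_n=\{x\in L^*:x^{Q+1}\in\F_s\}$. There are two cases.

If $L\subseteq\F_Q$, then $p$ is odd, $d=2$, $L=\F_{s^\kappa}$ and
$n=\kappa(s-1)$, where $\kappa\in\{1,2\}$. The genus formula reads
$6\kappa=(\beta-1)(\alpha-1)/(s-1)$, with $\beta$ a power of $s^\kappa$. Its
only solution is $\kappa=1$, $\alpha=\beta=s=7$.

If $L\not\subseteq\F_Q$, then $L=\F_{r^2}$, where $r\ge s$ and $Q$ and $\beta$
are odd powers of $r$. Here $d=r+1$ and $n=(r+1)(s-1)$, so
\[
 2g=\frac{\alpha-1}{s-1}\cdot\frac{\beta-r}{r+1}
\]
is divisible by $r(r-1)$. The only solution is $\alpha=r=s=3$, $\beta=27$.

In both cases $\HH_Q/R$ has an equation $y^p-y=f(x)$, where $f$ is a polynomial
of degree $\beta+1$ whose exponents are prime to $p$. By the action of $\mu_n$,
these exponents are congruent modulo $n$. For $p=7$ we get $f=x^8+cx^2$ after
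scaling. Then $\X$ is $u^2z^7-z=u+c$, which is quadratic in $u$ and so has an
involution. For $p=3$ we get $f=x^{28}+ax^{20}+cx^4$. Since $|U|<Q$, the
orthogonal of $U$ for the commutator pairing with values in $Z/Z_0=\F_3$ is
larger than $U$. So some translation $x\mapsto x+e$ with $e\ne0$ lifts to
$\HH_Q/R$ and commutes with $Z$. Then $f(x+e)-f(x)=\varphi^3-\varphi$ for a
polynomial $\varphi$ of degree at most $9$. The coefficient of $x^{19}$ gives
$a=0$. With $w=x^8$ and $z=y/x^4$, the curve $\X$ is $wz^3-z=w^3+c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hermitian}]
For $p\ne3$, combine Remark~\ref{rem:number} with Proposition~\ref{prop:few}.
Let $p=3$. The exceptional family has dimension at most one in the moduli space,
so $O(q^2)$ of its members have a model over $\F_{q^2}$. On the other hand,
there are $q^2+O(q)$ choices for $v$ in Section~\ref{sec:pencils}. By
\eqref{eq:recover}, a general fibre $A_t$ determines $v$ up to the finite group
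$\Aut A_0$. By \eqref{eq:number-odd}, the number of maximal quartics with
trivial automorphism group is therefore at least a positive constant times
$q^4$. For large $q$, most of them are not of the form $\HH_Q/G$.
\end{proof}

\end{document}
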